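\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\BB}{\mathbb B}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wn}{\widetilde{\nabla}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{The Generalized King's Equation via Rank One Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

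\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bhattacharya and Kontsevich that
unitary gauge transformations act in a Hamiltonian way on connections on a
finitely-generated projective Hermitian module, over a $*$-algebra with a
noncommutative K\"ahler form and a compatible cyclic 1-cochain $\eta$. The
moment map is defined directly on rank one operators, with no embedding into a
free module and no curvature. Its vanishing is the equation
$$\lVert\nabla\phi\rVert^2-\lVert\nabla\phi^*\rVert^2
=-2\I\,\eta\bigl(\mathsf H(\phi,\cc\phi)\bigr)\qquad\text{for all sections }\phi.$$
We also recover both of the original formulas for the moment map.
\end{abstract}

\maketitle

\section{Introduction}

King's equation for quivers and the Hermitian Yang-Mills equation take the same
form when they are tested on a single vector: each prescribes a difference of
two squared norms. G.~Bhattacharya and M.~Kontsevich \cite{BK} proved that both
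are instances of one moment map equation in noncommutative geometry. In this
paper we take the difference of squared norms as the \emph{definition} of the
moment map. Their theorem then follows, for all modules at once, from one
consequence of the Leibniz rule (used twice) and the differentiation of a
quadratic function. This proof is contained in section \ref{secmain}. Section
\ref{seccompare} serves only to identify the result with the two formulas of
\cite{BK}.

\section{Motivation and earlier work}

\subsection{Two equations tested on a vector}
The following observations suggest our formula. They are not used in its proof.

\subsubsection{King's equation}
Let $(T_a)_{a\in Q_1}$ be a representation of a quiver $Q$ in a Hermitian space
$E=\oplus_{v\in Q_0}E_v$. The equation
$\sum_a[T_a^\dagger,T_a]=\sum_v\eta_v\,\mathit{Pr}_{E_v}$ of A.~D.~King
\cite{King} is equivalent to
\begin{equation}\label{king}
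\sum_a\lVert T_a\phi\rVert^2-\sum_a\lVert T_a^\dagger\phi\rVert^2
=\sum_v\eta_v\lVert\phi_v\rVert^2\qquad\forall\phi\in E\,.
\end{equation}

\subsubsection{The Bochner-Kodaira-Nakano identity}
For a unitary connection with curvature $F$ on a bundle over a compact K\"ahler
manifold $X$, every smooth section $\phi$ satisfies (see e.g.\
\cite[\S 6.1]{DK})
\begin{equation}\label{bkn}
\lVert\nabla^{0,1}\phi\rVert^2-\lVert\nabla^{1,0}\phi\rVert^2
=-\int_X(\I\Lambda F\phi,\phi)\,\mathrm{vol}\,.
\end{equation}
Thus the moment map $\Lambda F$ can be recovered from first derivatives of
sections, without mentioning 2-forms.

\subsection{Earlier approaches}

\subsubsection{The original proof}
In \cite[Propositions 1--4]{BK} the Hamiltonians are first written down for a
free module, and their brackets are verified degree by degree in the connection
matrix. The image of a self-adjoint projector is treated by fixing an auxiliary
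connection on its complement. To get a formula independent of the projector,
the authors then introduce a functional $\Xi$ on the tensor cube of a bimodule,
and reduce its compatibility with the tensor relations to seven identities. The
agreement of the two formulas is written out for the free module of rank one.

Our proof needs none of these steps, since the formula we start from involves
no choices. In particular, we never assume that the Hermitian form is induced
from the standard one on a free module.

\subsubsection{Lozenge algebras}
F.~Haiden, L.~Katzarkov, M.~Kontsevich and P.~Pandit \cite{HKKP2} recently
showed that the framework of \cite{BK} is essentially equivalent to that of
lozenge algebras \cite{HKKP1}. There the moment map becomes
$u\mapsto-\frac12\tau(Fu)$, as in the work of M.~Atiyah and R.~Bott \cite{AB}.
This description requires a curved differential graded algebra, with its
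2-forms, trace $\tau$ and curvature $F$. We do not have to construct any of
these.

\subsubsection{Borrowed ideas}
Besides \eqref{bkn}, we use the linking algebra of L.~Brown, P.~Green and
M.~Rieffel \cite{BGR}. The transport of a cyclic cocycle to an endomorphism
algebra by means of a connection goes back to A.~Connes \cite{Connes}, and our
formula is an explicit low-degree instance of the Morita invariance of cyclic
cohomology. Lemma \ref{lemma} is the usual cocycle identity. It appears for the
base algebra in \cite[Lemma 4.1]{BK}, where it describes the obstruction to the
existence of $\eta$. No result of these works is assumed below.

\section{Algebraic setup: synopsis}

We use the axioms of \cite{BK}. The base consists of
\begin{itemize}
\item[\bf(A1)] a unital $*$-algebra $\A$ over $\C$,
\item[\bf(A2)] an $\A$-bimodule $\Omega^1$,
\item[\bf(A3)] a $\C$-linear derivation $d:\A\to\Omega^1$,
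\item[\bf(A4)] a positive-definite Hermitian form
$\la\alpha,\beta\ra=\omega(\alpha,\cc\beta)$ on $\Omega^1$, linear in $\alpha$,
with $\la f\alpha g,\beta\ra=\la\alpha,f^*\beta g^*\ra$ for $f,g\in\A$,
\item[\bf(A5)] a linear functional $\eta:\A\to\C$ with
$\eta(f^*)=-\cc{\eta(f)}$ and
$$\eta([f,g])=\frac1{2\I}\bigl(\la dg,df^*\ra-\la df,dg^*\ra\bigr)\,.$$
\end{itemize}
Here $df^*$ means $d(f^*)$, and likewise for other derivations. Over this base
we consider
\begin{itemize}
\item[\bf(M1)] a finitely-generated projective left $\A$-module $E$,
\item[\bf(M2)] connections, i.e.\ $\C$-linear maps
$\nabla:E\to\Omega^1\otimes_\A E$ with
$\nabla(f\phi)=df\otimes\phi+f\nabla\phi$,
\item[\bf(M3)] a form $\mathsf H:E\otimes_\C\cc E\to\A$ with
$\mathsf H(f\phi,\cc{g\psi})=f\,\mathsf H(\phi,\cc\psi)\,g^*$, such that each
$\mathsf H(\phi,\cc\phi)$ is a sum of elements $ff^*$, and
$\psi\mapsto\psi^*:=\mathsf H(\,\cdot\,,\cc\psi)$ is a bijection from $E$ to
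$E^\vee:=\Hom_\A(E,\A)$.
\end{itemize}
By polarization, $\mathsf H(\phi,\cc\psi)^*=\mathsf H(\psi,\cc\phi)$. By the
bijectivity in (M3), every endomorphism $u$ has an adjoint $u^*$.

Morphisms of left modules are written on the \emph{right}, like matrices acting
on rows, and are multiplied accordingly. So for $\phi\in E$ and $\xi\in E^\vee$
we have an element $\phi\xi\in\A$, and a \emph{rank one operator}
$\xi\phi:\psi\mapsto(\psi\xi)\phi$. Since $E$ is finitely-generated projective,
for any left module $N$ we have
\begin{equation}\label{dual}
\Hom_\A(E,N)=E^\vee\otimes_\A N,\qquad\text{in particular}\quad
\End(E)=E^\vee\otimes_\A E\,.
\end{equation}

Connections form an affine space $M$ over $\Hom_\A(E,\Omega^1\otimes_\A E)$.
This vector space inherits a non-degenerate Hermitian form (see
\eqref{pairing}), whose imaginary part is a constant symplectic form $\omega_M$
on $M$. A unitary automorphism $g$ of $E$ acts by
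$\nabla^g\phi:=(\nabla(\phi g))g^{-1}$. Correspondingly, an element of the Lie
algebra $\mathfrak k:=\{u\in\End(E)\mid u^*=-u\}$ gives the vector field
\begin{equation}\label{field}
X_u|_\nabla:\ \phi\mapsto\nabla(\phi u)-(\nabla\phi)u\,.
\end{equation}

\begin{theorem}[Bhattacharya-Kontsevich]\label{main}
The action of $\mathfrak k$ on $M$ is Hamiltonian: there are functions
$H_u:M\to\R$, linear in $u\in\mathfrak k$, such that
\begin{equation}\label{ham}
dH_u=i_{X_u}\omega_M,\qquad H_{[u,v]}=\omega_M(X_u,X_v)
\qquad\forall u,v\in\mathfrak k\,.
\end{equation}
They are given by \eqref{matrix} when $E$ is the image of a self-adjoint
projector, and by \eqref{universal} for every $E$.
\end{theorem}

The first assertion is Proposition \ref{propmain}, and the two formulas are
Propositions \ref{propmatrix} and \ref{propuniversal}. As in \cite{BK}, the form
$\mathsf H$ is called \emph{harmonic} for $\nabla$ if $H_u(\nabla)=0$ for all
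$u\in\mathfrak k$.

\section{Formula for the Hamiltonians}\label{secmain}

\subsection{The linking algebra}
We put functions, sections, dual sections and endomorphisms into one algebra.
Fix $\nabla\in M$, and let $V:=\A\oplus E$ be the orthogonal sum of $E$ and of
$\A$ with the form $fg^*$. We write $\nabla$ also for the connection
$d\oplus\nabla$ on $V$. Set
$$L:=\End(V)=\begin{pmatrix}\A&E\\E^\vee&\End(E)\end{pmatrix},\qquad
\Omega_L:=\Hom_\A(V,\Omega^1\otimes_\A V)
=V^\vee\otimes_\A\Omega^1\otimes_\A V\,.$$
Taking adjoints makes $L$ a $*$-algebra, and on the block $E$ this is the map
$\psi\mapsto\psi^*$ of (M3). The $L$-bimodule $\Omega_L$ also has four blocks.
The diagonal ones are $\Omega^1$ and the tangent space to $M$.

The commutator with $\nabla$ is a derivation
$$D:L\to\Omega_L,\qquad Dx:\ q\mapsto\nabla(qx)-(\nabla q)x\qquad(q\in V)\,.$$
Thus $Df=df$ on $\A$, $D\phi=\nabla\phi$ on $E$, and $Du=X_u|_\nabla$ on
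$\mathfrak k$. On $E^\vee$ it is the dual connection.

We regard $V^\vee$ and $V$ as the first column and the first row of $L$, and
extend the Hermitian form from $\Omega^1$ to $\Omega_L$ by
\begin{equation}\label{pairing}
\la a,\,p\beta q\ra:=\la p^*a\,q^*,\beta\ra\qquad
(a\in\Omega_L,\ p\in V^\vee,\ \beta\in\Omega^1,\ q\in V)\,.
\end{equation}
By (A4), the right side respects the tensor relations in $p\otimes\beta\otimes
q$, and the resulting form is Hermitian (take $a=p'\alpha q'$). Replacing $p,q$
by $x^*p,\,qy^*$ gives
\begin{equation}\label{adjoint}
\la xay,b\ra=\la a,x^*b\,y^*\ra\qquad(x,y\in L,\ a,b\in\Omega_L)\,.
\end{equation}
If a tangent vector $a$ to $M$ is orthogonal to all tangent vectors, then
\eqref{pairing} gives $\phi a\xi=0$ for all $\phi\in E$, $\xi\in E^\vee$, so
$a=0$. Hence $\omega_M:=\im\la\cdot,\cdot\ra$ is non-degenerate. If $E=\A^nP$
for a self-adjoint projector $P$, then $\la a,b\ra=\sum_{ij}\la
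a_{ij},b_{ij}\ra$, which is the K\"ahler metric used in \cite{BK}.

\subsection{The cocycle identity}
Consider the skew-symmetric bilinear form on $L$
\begin{equation}\label{c}
c(x,y):=\frac1{2\I}\bigl(\la Dy,Dx^*\ra-\la Dx,Dy^*\ra\bigr)\,.
\end{equation}
On the two diagonal blocks we have
\begin{equation}\label{blocks}
c(f,g)=\eta([f,g])\quad(f,g\in\A),\qquad
c(u,v)=\omega_M(X_u,X_v)\quad(u,v\in\mathfrak k)\,.
\end{equation}

\begin{lemma}\label{lemma}
For all $x,y,z\in L$ one has $c(xy,z)=c(x,yz)+c(y,zx)$.
\end{lemma}

\begin{proof}
By the Leibniz rule and \eqref{adjoint},
\begin{align*}
\la D(xy),Dz^*\ra&=\la Dx,(Dz^*)y^*\ra+\la Dy,x^*Dz^*\ra\,,\\
\la Dx,D(yz)^*\ra&=\la Dx,(Dz^*)y^*\ra+\la Dx,z^*Dy^*\ra\,.
\end{align*}
The right sides have the same sum over the cyclic permutations of $x,y,z$.
Hence $c(xy,z)+c(yz,x)+c(zx,y)=0$.
\end{proof}

\subsection{The moment map}
By \eqref{blocks}, the bracket relation in \eqref{ham} is axiom (A5) with
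$\End(E)$ in place of $\A$. We pass from one block to the other by imposing the
same axiom on the commutator $\xi\phi-\phi\xi$. That is, we set
\begin{equation}\label{formula}
\boxed{\,H_{\xi\phi}(\nabla):=\eta(\phi\xi)+c(\xi,\phi)\,}
\qquad(\xi\in E^\vee,\ \phi\in E)\,.
\end{equation}

\begin{prop}\label{propmain}
Formula \eqref{formula} defines a $\C$-linear functional $u\mapsto H_u(\nabla)$
on $\End(E)$. The functions $H_u$, $u\in\mathfrak k$, are real and satisfy
\eqref{ham}.
\end{prop}

\begin{proof}
\emph{The functional is well defined.} For $f\in\A$, the values of the right
side of \eqref{formula} on $(\xi f,\phi)$ and on $(\xi,f\phi)$ differ by
$$\eta([\phi\xi,f])+c(\xi f,\phi)-c(\xi,f\phi)=c(\phi\xi,f)+c(f,\phi\xi)=0\,,$$
by \eqref{blocks} and Lemma \ref{lemma}. So it descends to
$E^\vee\otimes_\A E=\End(E)$. We now check three identities which are additive
in $u\in\End(E)$, so in each of them we may take $u=\xi\phi$.

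\emph{Reality.} From $\eta(f^*)=-\cc{\eta(f)}$ and
$c(\phi^*,\xi^*)=-\cc{c(\xi,\phi)}$ we get $H_{u^*}=-\cc{H_u}$. Hence $H_u$ is
real for $u\in\mathfrak k$.

\emph{The bracket.} For $v\in\End(E)$ we have $[u,v]=\xi(\phi v)-(v\xi)\phi$.
The two terms $\eta(\phi v\xi)$ cancel, and Lemma \ref{lemma} gives
$$H_{[u,v]}=c(\xi,\phi v)+c(\phi,v\xi)=c(u,v)\,.$$
For $u,v\in\mathfrak k$ this is $\omega_M(X_u,X_v)$.

\emph{The differential.} Replacing $\nabla$ by $\nabla+ta$, $t\in\R$, adds
$t[x,a]$ to $Dx$. Here $[x,a]=xa$ for $x=\phi,\xi^*\in E$, and $[x,a]=-ax$ for
$x=\xi,\phi^*\in E^\vee$. By \eqref{adjoint} and the Leibniz rule,
\begin{align*}
2\I\,\frac{d}{dt}\Big|_{t=0}H_u(\nabla+ta)
&=\la D\phi,\xi^*a\ra+\la D\xi,a\phi^*\ra
 +\la\phi a,D\xi^*\ra+\la a\xi,D\phi^*\ra\\
&=\la Du,a\ra+\la a,Du^*\ra\,.
\end{align*}
For $u\in\mathfrak k$ this says that $dH_u(a)=\im\la Du,a\ra=\omega_M(X_u,a)$.
\end{proof}

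\begin{remark}
Formula \eqref{formula} is preserved by isomorphisms of triples
$(E,\mathsf H,\nabla)$. Therefore $H_u(\nabla^g)=H_{g^{-1}ug}(\nabla)$ for
every unitary $g$, i.e.\ the moment map is equivariant under the whole gauge
group.
\end{remark}

\begin{remark}
Both $\mathfrak k$ and, by polarization, the operators $\phi^*\phi$ span
$\End(E)$ over $\C$. Write $\lVert a\rVert^2:=\la a,a\ra$, and
$\nabla\phi^*:=D\phi^*$ for the dual connection. Then $\mathsf H$ is harmonic
iff
\begin{equation}\label{harmonic}
\lVert\nabla\phi\rVert^2-\lVert\nabla\phi^*\rVert^2
=-2\I\,\eta\bigl(\mathsf H(\phi,\cc\phi)\bigr)\qquad\forall\phi\in E\,.
\end{equation}
\end{remark}

\section{Comparison with the original formulas}\label{seccompare}

\subsection{The trivial bundle and its summands}
Give $\A^n$ the standard Hermitian form, and let $E=\A^nP$ for a self-adjoint
projector $P$. Then $\End(E)$ consists of the matrices $u=PuP$. A matrix $A$ of
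1-forms defines the connection $\nabla_A\phi=d\phi+\phi A$ on $\A^n$.

\begin{prop}\label{propmatrix}
If $\nabla_A$ preserves $\A^nP$ and $\A^n(1-P)$, then for $u\in\mathfrak k$
\begin{equation}\label{matrix}
H_u(\nabla_A|_E)=\eta(\Trace u)-\im\la A,du\ra+\tfrac12\im\la A,[A,u]\ra\,.
\end{equation}
\end{prop}

\begin{proof}
The splitting is orthogonal and preserved by $\nabla_A$. So for $\phi\in E$ and
$\xi\in E^\vee$ (extended by zero), the right side of \eqref{formula} is the
same whether it is computed in $E$ or in $\A^n$. We may thus assume $P=1$. At
$A=0$ the derivation $D$ acts entrywise on the row $\phi$ and the column $\xi$,
and (A5) gives
$$H_{\xi\phi}(\nabla_0)=\sum_i\bigl(\eta(\phi_i\xi_i)+\eta([\xi_i,\phi_i])\bigr)
=\eta(\Trace(\xi\phi))\,.$$
Now integrate $\frac{d}{dt}H_u(\nabla_{tA})=\im\la du+t[u,A],A\ra$ from $0$ to
$1$.
\end{proof}

Every connection on $E$ arises in this way, from $A=(1-2P)\,dP+a$ with $a=PaP$.
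This gives Propositions 1 and 2 of \cite{BK}.\footnote{The base point is printed
as $(2P-1)\,dP$ in the arXiv version of \cite{BK}. With the convention
$\nabla_A\phi=d\phi+\phi A$, the sign which preserves the splitting is the one
above, since $(d\phi)P=d\phi-\phi\,dP$ for $\phi=\phi P$.}

\subsection{The universal formula}

\subsubsection{Notation}
The conjugate space $\cc{\Omega_L}$ is an $L$-bimodule by
$x\,\cc a\,y:=\cc{y^*a\,x^*}$. We define a derivation
$\delta:L\to\Omega_L\oplus\cc{\Omega_L}$, and a skew-symmetric bilinear form on
its target, by
$$\delta x:=Dx-\cc{Dx^*},\qquad
\sigma(a_1+\cc{b_1},\,a_2+\cc{b_2}):=\la a_1,b_2\ra-\la a_2,b_1\ra\,.$$
By \eqref{adjoint} and \eqref{c},
\begin{equation}\label{sigma}
\sigma(xw_1y,w_2)=\sigma(w_1,yw_2x),\qquad
\sigma(\delta x,\delta y)=2\I\,c(x,y)\,.
\end{equation}
On $\A$ we have $\delta=d+d^\dagger$, where $d^\dagger f:=-\cc{df^*}$, with
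values in $W:=\Omega^1\oplus\cc{\Omega^1}$. Put $\lambda:=-2\I\,\eta$, so that
(A5) reads $\lambda([f,g])+\sigma(\delta f,\delta g)=0$.

The doubled bimodule of \cite{BK} is $\BB:=\A\oplus W$, with
$g(f,w)h:=(gfh,\ gwh+\delta g\,fh)$. For $b=(f,w)\in\BB$ put $w':=\delta f-w$.
The two actions of $g\in\A$ then read
\begin{equation}\label{actions}
g\,(f,w,w')=(gf,\ gw+\delta g\,f,\ gw'),\qquad
(f,w,w')\,g=(fg,\ wg,\ w'g+f\,\delta g)\,.
\end{equation}
For a bimodule $G$, let $\#(G):=G/[\A,G]$.

\subsubsection{The functional on the tensor cube}
In this notation, the five formulas which define $\Xi$ in \cite{BK} add up to
\begin{equation}\label{xi}
\Xi(b_1,b_2,b_3)=\sum_{\rm cyclic}\Bigl[
\tfrac13\bigl(\lambda(f_1f_2f_3)-\sigma(\delta f_1,\delta f_2\,f_3)\bigr)
+\sigma(w_1,w_2'f_3)\Bigr],\qquad b_i=(f_i,w_i)\,.
\end{equation}

\begin{prop}\label{propxi}
One has
\begin{equation}\label{xishort}
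\Xi(b_1,b_2,b_3)=\lambda(f_1f_2f_3)+\sigma(w_1,\ f_2\,\delta f_3+w_2'f_3)
+\sigma(f_1w_2+w_1'f_2,\ w_3')\,,
\end{equation}
and $\Xi$ induces a functional $\Xi'$ on $\#(\BB\otimes_\A\BB\otimes_\A\BB)$.
\end{prop}

\begin{proof}
The expression
$T(f_1,f_2,f_3):=\lambda(f_1f_2f_3)+\sigma(\delta f_1\,f_2,\delta f_3)$ is
cyclically invariant, because
$$T(f_1,f_2,f_3)-T(f_2,f_3,f_1)
=\lambda([f_1,f_2f_3])+\sigma(\delta f_1,\delta(f_2f_3))=0\,.$$
So $T$ equals its cyclic average, which is the part of \eqref{xi} carrying the
factor $\frac13$. By \eqref{sigma}, the rest of \eqref{xi} is
$$\sigma(w_1,w_2'f_3)+\sigma(f_1w_2,w_3')-\sigma(w_1'f_2,w_3)\,.$$
Substituting $\delta f_1=w_1+w_1'$ in $T$ and adding, we get \eqref{xishort}.

Each term of \eqref{xishort} has the same value on $(b_1g,b_2,b_3)$ and on
$(b_1,gb_2,b_3)$. For the first two this is immediate from \eqref{actions} and
\eqref{sigma}. In the third, $f_1w_2+w_1'f_2$ becomes
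$f_1gw_2+f_1\,\delta g\,f_2+w_1'gf_2$ in both cases. The other two tensor
relations follow from the cyclic symmetry of \eqref{xi}.
\end{proof}

\subsubsection{Evaluation on a rank one operator}
The conjugate connection $\nabla^\dagger:E\to\cc{\Omega^1}\otimes_\A E$ of
\cite{BK} is determined by
$$(\nabla^\dagger\phi)\psi^*=d^\dagger(\phi\psi^*)+\cc{(\nabla\psi)\phi^*}
\qquad(\phi,\psi\in E)\,;$$
on a trivial bundle its matrix is $A^\dagger_{ij}=\cc{A_{ji}}$. By the Leibniz
rule, the right side equals $-\cc{D\phi^*}\,\psi^*$. Hence the module morphism
$$\wn:E\to\BB\otimes_\A E,\qquad
\phi\mapsto(1,0)\otimes\phi+\nabla\phi+\nabla^\dagger\phi$$
has matrix coefficients $b(\phi,\xi):=(\wn\phi)\xi\in\BB$ with components
\begin{equation}\label{coeff}
f=\phi\xi,\qquad w=\delta\phi\,\xi,\qquad w'=\phi\,\delta\xi\,.
\end{equation}
Let $G:=\BB\otimes_\A\BB\otimes_\A\BB$, and let $C_3(u):E\to G\otimes_\A E$ be
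$u$ followed by three applications of $\wn$. The trace
$\Trace_E:E^\vee\otimes_\A G\otimes_\A E\to\#(G)$ sends
$\xi\otimes\gamma\otimes\psi$ to the class of $\gamma\cdot(\psi\xi)$.

\begin{prop}\label{propuniversal}
For every Hermitian module $E$ and every $u\in\End(E)$,
\begin{equation}\label{universal}
H_u(\nabla)=\frac{\I}{2}\,\Xi'\bigl(\Trace_E C_3(u)\bigr)\,.
\end{equation}
\end{prop}

\begin{proof}
We may take $u=\xi\phi$. Write $\id_E=\sum_i\xi_ie_i$ with $\xi_i\in E^\vee$,
$e_i\in E$. Then $\wn\psi=\sum_ib(\psi,\xi_i)\otimes e_i$ for all $\psi\in E$,
so
$$\Trace_EC_3(u)=\sum_{i,j}b(\phi,\xi_i)\otimes b(e_i,\xi_j)\otimes
b(e_j,\xi)\,.$$
Insert \eqref{coeff} into \eqref{xishort}. The first term sums to
$\lambda(\phi\xi)$. For the other two, the Leibniz rule gives
$$\sum_j(f_2\,\delta f_3+w_2'f_3)=\sum_je_i\,\delta(\xi_je_j\xi)=e_i\,\delta\xi,
\qquad
\sum_i(f_1w_2+w_1'f_2)=\phi\,\delta(\id_E)\,\xi_j=0\,.$$
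So the third term sums to zero, and the second to
$\sum_i\sigma(\delta\phi\,\xi_i,e_i\,\delta\xi)=\sigma(\delta\phi,\delta\xi)$.
By \eqref{sigma} the total is
$-2\I\,\bigl(\eta(\phi\xi)+c(\xi,\phi)\bigr)=-2\I\,H_u(\nabla)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Examples}

\subsection{Quivers}
Let $\A=\C^{Q_0}$, with minimal idempotents $\pi_v$, and let $d=0$. Let the
arrows $a=\pi_{s(a)}a\,\pi_{t(a)}$ form an orthonormal basis of $\Omega^1$, and
put $\eta(\pi_v)=\frac{\I}{2}\eta_v$ with $\eta_v\in\R$. A connection is a
representation, $\nabla\phi=\sum_aa\otimes T_a\phi$, and
$$\lVert\nabla\phi\rVert^2=\sum_a\lVert T_a\phi\rVert^2,\qquad
\lVert\nabla\phi^*\rVert^2=\sum_a\lVert T_a^\dagger\phi\rVert^2\,.$$
Equation \eqref{harmonic} is King's equation in the form \eqref{king}.

\subsection{K\"ahler manifolds}
For a compact K\"ahler manifold $X$ take $\A=C^\infty(X,\C)$,
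$\Omega^1=\Omega^{0,1}(X)$ with the $L^2$ product, $d=\cc\partial$, and
$\eta(f)=\frac{\kappa}{2\I}\int_Xf\,\mathrm{vol}$ with $\kappa\in\R$. Then
$\nabla$ is the $(0,1)$-part of a unique unitary connection, and
$\lVert\nabla\phi^*\rVert=\lVert\nabla^{1,0}\phi\rVert$. By \eqref{bkn},
equation \eqref{harmonic} is the Hermitian Yang-Mills equation
$\I\Lambda F=\kappa\cdot\id$.

\end{document}
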